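\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bC{\mathbb{C}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fP{\mathfrak{P}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\cd{\operatorname{cd}}
\newcommand\id{\mathrm{id}}

\begin{document}
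\title[Strongly self-absorbing actions of profinite groups]
{The localization conjecture for strongly self-absorbing
actions of profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izumi and Ohara conjectured that a strongly self-absorbing action of a
compact group $G$ in the equivariant bootstrap class is obtained from
$\bC$, in $KK^G$, by inverting elements of the representation ring.
We show that this is false for the $p$-adic integers $\bZ_p$, and that
it is true for all closed subgroups of a profinite group $G$ exactly
when $G$ contains no copy of any $\bZ_p$. We also decide the conjecture
for every nilpotent profinite group and every compact $p$-adic Lie
group. The counterexamples are actions on $\cO_\infty$. Some of them
have finite Rokhlin dimension with commuting towers, which no action
of a nontrivial finite group on $\cO_\infty$ can have.
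\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
A unital $C^*$-algebra $D$ is strongly self-absorbing, in the sense of
Toms and Winter \cite{TW}, if the first-factor embedding
$D\to D\otimes D$ is approximately unitarily equivalent to an
isomorphism. These algebras organize much of classification theory,
and under the UCT their $K$-theory is very simple. The K\"unneth
Theorem forces $K_1(D)$ to vanish and $K_0(D)$ to be a localization of
$\bZ$. Szab\'o \cite{Sz} introduced the corresponding notion for group
actions, and it is natural to ask how much of this picture survives.

For a compact group $G$, Izumi and Ohara \cite[Conjecture A]{IO}
proposed that all of it does. Let $D$ be a strongly self-absorbing
$G$-algebra in the equivariant bootstrap class, and let $S_D$ be the
set of elements of the representation ring $R(G)$ that become
invertible in $K_0^G(D)$. The conjecture says that
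\begin{equation}
\label{eq:IO}
S_D^{-1}KK_*^G(B,\bC)\xrightarrow{\ \cong\ }KK_*^G(B,D)
\end{equation}
for every compact object $B$ of $KK^G$. By the work of Gabe and
Szab\'o \cite{GS}, this would make $S_D$ a complete invariant for the
isometrically shift-absorbing actions of this kind on Kirchberg
algebras. Izumi and Ohara prove the conjecture for finite groups in
which every element has prime-power order, and they have conditional
results for $U(1)$ and $SU(2)$. For arbitrary finite groups it can be
deduced from the stratification theorem of \cite{BCHNP} and the
comparison with $KK$-theory in \cite{BD}, so no novelty is claimed here
for that case. Infinite profinite groups seem not to have been
treated. They present two difficulties:
\begin{enumerate}
\item There is no K\"unneth Theorem for $K_*^G$ alone, already for
  finite $G$.
\item The ring $R(G)$ is not Noetherian, and a nonzero element can lie
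  in every power of the augmentation ideal, even modulo $p$.
\end{enumerate}

The first difficulty is treated for
$G=\bZ/2$ in \cite{Ros}, which builds on work of Phillips \cite{Ph}.
Rosenberg works at one prime of $R(G)$ at a time, and enlarges
$K_*^G(A)$ by the $K$-theory of $A$ tensored with a test object. He
compares a group with a subgroup through the cofibre sequence of a
representation sphere, and finishes with a geometric resolution. We
too work at one prime at a time and use such a cofibre sequence. We
prove the conjecture when the second
difficulty can be controlled, and we produce counterexamples in
cases where it cannot.

The conjecture fails as soon as some open subgroup of $G$ has a
nontrivial quotient of finite cohomological dimension (Theorem
\ref{thm:counter}). For instance, $\bZ_p$ has a strongly
self-absorbing action on $\cO_\infty$ with
$K_0^G\cong\bZ\oplus\bZ/p^\infty$. The group $\bZ_p^2$ has continuum
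many inequivalent ones, all with the same set $S_D$ as the trivial
action. In the other direction, the conjecture holds whenever the
Sylow subgroups of certain centralizers can be built up from finite
steps (Theorem \ref{thm:positive}). The main theorem, Theorem
\ref{thm:main}, combines the two. The conjecture holds for all closed
subgroups of $G$ if and only if $G$ contains no $\bZ_p$. It holds for
a nilpotent $G$ if and only if $G$ has no quotient $\bZ_p$. It holds
for a compact $p$-adic Lie group if and only if the group is finite.
There remain profinite groups to which neither criterion applies, and
we do not decide the conjecture for them. Proposition
\ref{prop:kernels} does, however, give a complete invariant for every
profinite group.

Readers mainly interested in Rokhlin-type properties may go straight
to Section \ref{sec:counter}. Hirshberg and Phillips \cite{HP} showed
that no nontrivial finite group acts on $\cO_\infty$ with finite
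Rokhlin dimension with commuting towers. We show that every profinite
group of finite cohomological dimension does.

\section*{Acknowledgements}
Several ideas besides those of \cite{Ros} are borrowed. Describing a
smashing localization by the maps between compact objects that it
kills is due to Krause \cite{Kr}. The first smashing localization not
generated by compact objects was found by Keller \cite{Ke}, using an
idempotent ideal in a non-Noetherian ring. Proposition
\ref{prop:resolution} is a $KK$-theoretic counterpart of the theorem of
Clausen and Mathew \cite{CM} that hypercompletion is smashing in finite
cohomological dimension. Lemma \ref{lem:Brauer} adapts the proof of
Brauer's induction theorem.

\section{Background, Notation, and Known Results}
\label{sec:background}
Groups are second countable, $C^*$-algebras are separable, and
$\otimes$ is the minimal tensor product. From now on $G$ is profinite,
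and $N$ denotes an open normal subgroup.

We regard $KK^G$ as a tensor triangulated category with countable
direct sums \cite{MN}. For a closed subgroup $H$, the functor
$\Ind_H^G$ is right adjoint to restriction, and it is also left
adjoint if $H$ is open. We have
$A\otimes\Ind_H^GB\cong\Ind_H^G(\Res A\otimes B)$ and
$K_*^G(A\otimes C(G/H))\cong K_*^H(A)$. Restriction and inflation are
often left out of the notation.

The ring $R(G)=KK^G(\bC,\bC)$ acts on every object $A$, and $A/x$
denotes the cone of $x\cdot\id_A$. For a multiplicative set
$S\subseteq R(G)$, let $\bC[S^{-1}]$ be the homotopy colimit of
$\bC\to\bC\to\cdots$, where each element of $S$ occurs infinitely
often among the maps. Put $A[S^{-1}]=A\otimes\bC[S^{-1}]$, so that
$K_*^H(A[S^{-1}])=S^{-1}K_*^H(A)$. When $S$ is the complement of a
prime ideal $\fp$, we write $A_\fp$.

\begin{lemma}
\label{lem:continuity}
Let $A$ be a $G$-algebra.
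\begin{enumerate}
\item If $H$ is a closed subgroup, then
  $K_*^H(A)=\varinjlim_NK_*^{HN}(A)$.
\item If the action factors through a quotient $Q$ of $G$, then
  inflation $K_*^Q(A)\to K_*^G(A)$ is a split injection of
  $R(Q)$-modules. If $Q$ is finite, then $K_*^G(A)$ is the union of
  the groups $K_*^{G/N}(A)$, for $N$ acting trivially.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the algebras $C(G/HN)$ have dense union in $C(G/H)$. For (2),
identify $K_*^G(A)$ with $K_*(A\rtimes G)$. The Haar measure of a closed
normal subgroup that acts trivially on $A$ is a central multiplier
projection of $A\rtimes G$. It cuts out the crossed product by the
quotient group. The resulting retraction sends an equivariant module
to its invariants, so it is $R(Q)$-linear. These projections increase
strictly to $1$ as the subgroup shrinks.
\end{proof}

The \emph{bootstrap class} $\cB^G$ is the localizing subcategory
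generated by the algebras $\Ind_H^GM_n$, where $H$ is closed and acts
on $M_n$ in any way. Its objects are $KK^G$-equivalent to type I
algebras, hence to nuclear ones \cite[Theorem 3.10]{DEM}. For finite
$G$ it is generated by the algebras $C(G/H)$. This is
\cite[Corollary 3.3]{MNa}, which rests on \cite{AK}.

\begin{lemma}
\label{lem:generators}
The class $\cB^G$ is generated by the algebras $C(G/H)$ with $H$ open.
Hence $A\in\cB^G$ is zero if and only if $K_*^H(A)=0$ for all open $H$.
\end{lemma}
\begin{proof}
An action of a closed subgroup $H$ on $M_n$ is trivial on $H\cap N$
for small $N$. The $N$-fixed subalgebra of $\Ind_H^GM_n$ is then
$\Ind_{HN}^GM_n$, which is inflated from $\cB^{G/N}$. Averaging over
$N$ gives equivariant completely positive contractions onto these
subalgebras, converging pointwise to the identity. So $\Ind_H^GM_n$ is
their homotopy colimit \cite[\S2.4]{MN}. Now use the finite case.
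\end{proof}

In particular, the bootstrap classes are preserved by tensor products,
restriction, inflation, and induction from open subgroups.

The prime ideals of $R(G)$ are described as for finite groups
\cite{Seg}. Let $\overline\bZ$ be the ring of algebraic integers. The
ring of locally constant functions $G\to\overline\bZ$ is integral over
$R(G)$, so every prime has the form
\[
\fp(g,\fP)=\{x\in R(G): x(g)\in\fP\},
\]
with $g\in G$ and $\fP$ a prime of $\overline\bZ$. Suppose that $\fP$
lies over $p$. Characters take congruent values modulo $\fP$ at $g$
and at its $p'$-part. So in this case we always take $g$ to be
\emph{$p$-regular}, meaning that it generates a pro-$p'$ group. Two
$p$-regular elements at which all characters agree modulo $\fP$ are
conjugate. For finite groups this is \cite[\S11.4]{Ser}, and the
profinite case follows by passing to finite quotients.

\begin{lemma}
\label{lem:principal}
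Every finitely generated ideal of $R(G)$ has the same radical as a
principal ideal.
\end{lemma}
\begin{proof}
We may assume that $G$ is finite. Put $R=R(G)$ and let
$Z\subseteq\Spec R$ be closed. The normalization $\widetilde R$ is a
finite product of rings of integers, and $m\widetilde R\subseteq R$ for
some $m\ge1$. Since class groups are finite, the preimage of $Z$ in
$\Spec\widetilde R$ is the zero set of one element $y$. Replacing $y$
by a power, we make it idempotent in the finite ring
$\widetilde R/m\widetilde R$. The finite subring $R/m\widetilde R$
contains an idempotent that vanishes exactly at its primes in $Z$.
Idempotents with the same zero set are equal, so $y\in R$. Its zero set
in $\Spec R$ is $Z$.
\end{proof}

The next statement is a form of Izumi's divisibility lemma
\cite[Lemma 4.4]{Iz}, which is also the starting point of \cite{Ros}.

\begin{lemma}
\label{lem:Izumi}
Let $H$ be an open normal subgroup of prime index $p$ in $G$. If
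$A\in KK^G$ restricts to zero in $KK^H$, then $p$ acts invertibly on
$A$.
\end{lemma}
\begin{proof}
Let $V$ be a nontrivial one-dimensional representation of $G/H$. By
Bott periodicity, evaluation at the origin $C_0(V)\to\bC$ is
multiplication by $1-t$, for a nontrivial character $t$ of $G/H$. Its
cone is built from suspensions of $C(G/H)$, because $G/H$ acts freely
on the unit circle of $V$. Since $A\otimes C(G/H)=0$, the element $1-t$
acts invertibly on $A$. Finally, $(1-t)^p\in pR(G)$.
\end{proof}

A unital $G$-algebra $D$ is \emph{strongly self-absorbing} if
$\id\otimes1\colon D\to D\otimes D$ is approximately unitarily
equivalent, through $G$-fixed unitaries, to an equivariant isomorphism.
An \emph{idempotent algebra} is a morphism $\eta\colon\bC\to D$ in
$\cB^G$ for which $\id_D\otimes\eta$ is invertible. Equivalently, the
fibre $F$ of $\eta$ satisfies $F\otimes D=0$. In that case
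$KK^G_*(F,D)=0$, and
\[
R_D:=K_0^G(D)\cong KK^G(D,D)
\]
is a commutative $R(G)$-algebra with unit $\eta$. As before, $S_D$ is
the set of elements of $R(G)$ that are invertible in $R_D$.

To pass between the two notions we need the classification theory of
Gabe and Szab\'o. We abbreviate ``isometrically shift-absorbing'' to
``shift-absorbing.'' This is a condition on the central sequence
algebra, and it passes to tensor products, cocycle perturbations and
invariant corners.

\begin{theorem}[{Gabe--Szab\'o, \cite[Theorems 3.13, 5.5, 5.8, 6.2]{GS}}]
\label{thm:GS}
\leavevmode
\begin{enumerate}
\item Every nuclear $G$-algebra is $KK^G$-equivalent to a
  shift-absorbing Kirchberg $G$-algebra $B_0$ with
  $B_0\cong B_0\otimes\cK$ equivariantly.
\item For such $B_0$ and nuclear $A$, every class in $KK^G(A,B_0)$ is
  represented by an embedding that is equivariant for a cocycle
  perturbation of the action on $B_0$.
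\item Let $\varphi$ be a unital equivariant homomorphism between unital
  shift-absorbing Kirchberg $G$-algebras. If $\varphi$ is a
  $KK^G$-equivalence, then it is approximately unitarily equivalent,
  through $G$-fixed unitaries, to an equivariant isomorphism.
\end{enumerate}
\end{theorem}

Part (3) uses compactness of $G$ as follows. Let $\beta$ be the action
on the target. The cited theorems give a cocycle conjugacy $(\theta,u)$
and unitaries $w_n$ such that $\Ad(w_n)\varphi\to\theta$ pointwise and
$w_n\beta_g(w_n^*)\to u_g$ uniformly. The cocycle
$w_n^*u_g\beta_g(w_n)$ is close to $1$, so it equals
$z_n\beta_g(z_n^*)$, where $z_n$ is the polar part of its average over
$G$. Put $y_n=w_nz_n$. The isomorphisms $\Ad(y_n^*)\theta$ are
equivariant and converge to $\varphi$, and the unitaries $y_n^*y_m$ are
fixed.

\begin{proposition}
\label{prop:realize}
Every strongly self-absorbing $D\in\cB^G$ is an idempotent algebra.
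Conversely, every idempotent algebra $\eta\colon\bC\to D$ is isomorphic
to the unit map of a strongly self-absorbing, shift-absorbing Kirchberg
$G$-algebra $B$, which is unique up to conjugacy. Moreover:
\begin{enumerate}
\item If $\eta$ is a non-equivariant $KK$-equivalence, then
  $B\cong\cO_\infty$.
\item If $\eta$ factors in $KK^G$ through the unit map of a unital
  nuclear $G$-algebra $A$, then there is a unital equivariant
  homomorphism $A\to B$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $D$ is strongly self-absorbing, then $\id\otimes1$ induces the same
map as an isomorphism on each $K_*^H$. So it is invertible by Lemma
\ref{lem:generators}.

For the converse, let $z\in KK^G(A,D)$ be a factorization as in (2).
One can always take $A=\bC$ and $z=\eta$. Replace $D$ by an algebra
$B_0$ as in Theorem \ref{thm:GS}(1), and represent $z$ by an embedding
$\varphi$ as in Theorem \ref{thm:GS}(2). Let
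$B=\varphi(1)B_0\varphi(1)$, with the perturbed action. Then
$\varphi\colon A\to B$ is unital and equivariant, and the Morita
equivalence of $B$ with $B_0$ identifies the unit map of $B$ with
$\eta$. Theorem \ref{thm:GS}(3), applied to $B\to B\otimes B$, shows
that $B$ is strongly self-absorbing. Applied to
$B\to B\otimes B'\leftarrow B'$, it gives uniqueness. Statement (1) is
the Kirchberg--Phillips Theorem.
\end{proof}

Taking $B=C(G/H)$ in \eqref{eq:IO} and using Lemma
\ref{lem:generators}, we see that \eqref{eq:IO} holds for all compact
$B$ exactly when $\eta$ induces an isomorphism $\bC[S_D^{-1}]\cong D$.
The conjecture for a given $G$ can therefore be restated as follows.

\begin{conjecture}[Izumi--Ohara]
\label{conj:IO}
Every idempotent algebra $D$ in $\cB^G$ is isomorphic, compatibly with
the units, to $\bC[S_D^{-1}]$.
\end{conjecture}

\section{A finer invariant}
\label{sec:finer}
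The set $S_D$ is read off from the single map
$K_0^G(\bC)\to K_0^G(D)$. We get a finer invariant by first tensoring
with test objects. For an idempotent algebra $D$ and $X\in\cB^G$, put
\[
\cN_D(X)=\ker\bigl(K_*^G(X)\to K_*^G(X\otimes D)\bigr).
\]
This is also the image of $K_*^G(X\otimes F)$. For $D=\bC[S^{-1}]$ it
is the $S$-torsion submodule.

Call $X$ \emph{finite} if it lies in the triangulated subcategory
generated by the algebras $C(G/H)$ with $H$ open.

\begin{lemma}
\label{lem:finite}
Every finite object is inflated from a finite object for some $G/N$.
Every object of $\cB^G$ is the homotopy colimit of a sequence of finite
objects.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be finite objects for a finite quotient of $G$. Then
$KK_*^G(X,Y)=\varinjlim_NKK_*^{G/N}(X,Y)$. For $X=C(G/H)$ this is Lemma
\ref{lem:continuity}(2) for $H$, and the general case follows from the
five lemma. So the inflated finite objects are closed under cones,
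which proves the first claim.

Given $A\in\cB^G$, we build $X_1\to X_2\to\cdots$ with compatible maps
to $A$. Each step is of one of two kinds. Either we add a summand
$\Sigma^iC(G/H)$ to hit an element of $K_*^H(A)$, or we cone off a map
$\Sigma^iC(G/H)\to X_n$ that becomes zero in $A$. There are countably
many open subgroups, and all the $K$-groups are countable. So a
diagonal enumeration makes $\varinjlim K_*^H(X_n)\to K_*^H(A)$ bijective
for every open $H$. Now apply Lemma \ref{lem:generators}.
\end{proof}

\begin{proposition}
\label{prop:kernels}
Let $D$ and $D'$ be idempotent algebras, and let $F$ be the fibre of
the unit of $D$.
\begin{enumerate}
\item For $L\in\cB^G$, we have $L\otimes F=0$ if and only if
  $\cN_D(L\otimes X)=0$ for all finite $X$.
\item $D$ and $D'$ are isomorphic, compatibly with the units, if and
  only if $\cN_D(X)=\cN_{D'}(X)$ for all finite $X$.
\end{enumerate}
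\end{proposition}
\begin{proof}
The ``only if'' statements are clear. The functors $\cN_D(L\otimes-)$
turn homotopy colimits into colimits. So by Lemma \ref{lem:finite},
either condition on finite $X$ implies the same condition for all
$X\in\cB^G$.

In (1), take $X=F\otimes C(G/H)$. Then $X\otimes D=0$, and so
$K_*^H(L\otimes F)=\cN_D(L\otimes X)=0$.

In (2), take $X=F\otimes D'\otimes C(G/H)$. Then $\cN_D(X)$ is all of
$K_*^G(X)$, while $\cN_{D'}(X)=0$. Thus $F\otimes D'=0$, which means
that $D'\to D\otimes D'$ is invertible. By symmetry, so is
$D\to D\otimes D'$.
\end{proof}

By Proposition \ref{prop:realize}, these kernels classify the strongly
self-absorbing, shift-absorbing Kirchberg algebras in $\cB^G$ up to
conjugacy.

\section{Actions that are not localizations}
\label{sec:counter}
Write $\cd G$ for the cohomological dimension of $G$ with respect to
discrete torsion modules, and $I(G)$ for the augmentation ideal of
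$R(G)$. Call an object of $\cB^G$ \emph{free} if it is a retract of
$C(G)\otimes B=\Ind_1^GB$, for some $B$ in the ordinary bootstrap class.
Our examples come from a geometric resolution of $\bC$ by free objects.

\begin{proposition}
\label{prop:resolution}
Suppose that $\cd G=d<\infty$. Then there is an idempotent algebra
$\eta\colon\bC\to E$ in $\cB^G$ such that $\eta$ is a non-equivariant
$KK$-equivalence and $E$ is an iterated extension of $d+2$ free objects.
In particular, $I(G)^{d+2}$ acts as zero on $E$.
\end{proposition}
\begin{proof}
We start with the algebra. If $M$ is a divisible group, the module
$C(G,M)$ of locally constant functions is an injective discrete
$G$-module. Every countable discrete module embeds in one of these with
$M$ countable. The trivial module $\bQ$ is injective, being a summand
of $C(G,\bQ)$. For a finitely generated discrete module $Y$ and $n>d$,
we have
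\[
\Ext_G^n(Y,\bQ/\bZ)=H^n(G,\Hom(Y,\bQ/\bZ))=0.
\]
By Baer's criterion, $\bQ/\bZ$ has injective dimension at most $d$. So
there is a resolution
\[
0\to\bZ\to Y^0\to\cdots\to Y^{d+1}\to0
\]
by countable injective discrete modules.

Next we realize the terms. For $M$ countable and divisible, let $B_M$
be a UCT algebra with $K_0(B_M)=M$ and $K_1(B_M)=0$. For
$A\in\cB^G$, adjunction and the UCT give
\[
KK^G(A,\Ind_1^GB_M)\cong KK(A,B_M)\cong\Hom(K_0(A),M)
\cong\Hom_G(K_0(A),C(G,M)),
\]
and the composite sends a morphism to its effect on $K_0$. Each $Y^s$
is a summand of some $C(G,M)$, and idempotents split in $\cB^G$. So
there are free objects $J^s$ with $K_0(J^s)=Y^s$ and $K_1(J^s)=0$ such
that
\[
KK^G(A,J^s)\cong\Hom_G(K_0(A),Y^s)\qquad(A\in\cB^G).
\]

Now put $A_0=\bC$. Suppose that $K_1(A_s)=0$ and that $K_0(A_s)$ is the
$s$-th cosyzygy of the resolution. Realize its inclusion in $Y^s$ by a
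morphism $A_s\to J^s$, and let $A_{s+1}$ be the cone. Then $A_{s+1}$ has
the same properties with $s+1$ in place of $s$. In particular
$K_*(A_{d+2})=0$, so $A_{d+2}$ is non-equivariantly zero by the UCT.

The boundary maps compose to a morphism
$F=\Sigma^{-d-2}A_{d+2}\to\bC$. Let $E$ be its cone. By the octahedral
axiom, $E$ is an iterated extension of the objects $\Sigma^{-s}J^s$. We
have $F\otimes\Ind_1^GB\cong\Ind_1^G(\Res F\otimes B)=0$, and therefore
$F\otimes E=0$. The last statement holds because $I(G)$ acts as zero on
free objects.
\end{proof}

\begin{example}
\label{ex:Zp}
Let $G=\bZ_p$, so that $d=1$. The group $K_*^G(J^s)$ is $(Y^s)^G$, in
even degree. So the filtration of $E$ gives a finite spectral sequence
from $H^*(G,\bZ)$ to $K_*^G(E)$. The only nonzero terms are $H^0=\bZ$
and $H^2=\bZ/p^\infty$, and hence
\[
K_0^G(E)\cong\bZ\oplus\bZ/p^\infty,\qquad K_1^G(E)=0.
\]
Localizations of $R(G)$ are torsion-free, so this already contradicts
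Conjecture \ref{conj:IO}. By Proposition \ref{prop:realize}, $E$ is
realized by an action on $\cO_\infty$.
\end{example}

\begin{theorem}
\label{thm:counter}
Suppose that an open subgroup $H$ of $G$ has a nontrivial quotient $Q$
with $\cd Q<\infty$. Then there is a strongly self-absorbing,
shift-absorbing action of $G$ on $\cO_\infty$ that lies in $\cB^G$ and
for which \eqref{eq:IO} fails with $B=C(G/H)$.
\end{theorem}
\begin{proof}
Let $F\xrightarrow{\epsilon}\bC\to E$ be the triangle of Proposition
\ref{prop:resolution} for $Q$, inflated to $H$. Let
$\phi\colon\Ind_H^GF\to\bC$ be adjoint to $\epsilon$, and let
$\gamma\colon\bC\to W$ be its cone. Define $D$ as the homotopy colimit
of
\[
\bC\xrightarrow{\gamma}W\xrightarrow{\id\otimes\gamma}W\otimes W
\xrightarrow{\id\otimes\gamma}W\otimes W\otimes W\to\cdots,
\]
and let $\eta\colon\bC\to D$ be the canonical map.

In $KK^H$, the morphism $\epsilon$ factors through $\phi$, and
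$\epsilon\otimes\id_F$ is invertible. So $\phi\otimes\id_F$ is a split
epimorphism, and $\gamma\otimes\id_F=0$. It follows that
$D\otimes F=0$ in $KK^H$, and hence that $D\otimes\Ind_H^GF=0$ in
$KK^G$. Thus $\gamma\otimes\id_D$ is invertible. Passing to the
homotopy colimit shows that $D$ is an idempotent algebra. Since
$\Ind_H^GF$ is non-equivariantly zero, $\gamma$ and $\eta$ are
non-equivariant equivalences. So $D$ is realized on $\cO_\infty$, and
every $s\in S_D$ has dimension $\pm1$.

Choose a prime $p$ and an element $g\in H$ that generates a pro-$p$
group and has nontrivial image in $Q$. Choose $x\in I(Q)\subseteq R(H)$
with $x(g)\ne0$. For $s\in S_D$, we have $s(g)\equiv\pm1$ modulo a prime
over $p$, so $s(g)\ne0$. Evaluation at $g$ therefore extends to
$S_D^{-1}R(H)$, and $x$ is not nilpotent in that ring. But
$D\cong D\otimes E$ in $KK^H$, so a power of $x$ annihilates
$K_0^H(D)$. Hence $S_D^{-1}R(H)\to K_0^H(D)$ is not injective.
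\end{proof}

The invariant $S_D$ can be very far from complete.

\begin{corollary}
\label{cor:continuum}
For $G=\bZ_p^2$ there are continuum many strongly self-absorbing,
shift-absorbing actions on $\cO_\infty$ that lie in $\cB^G$, are
pairwise not $KK^G$-equivalent, and all have $S_D=R(G)^\times$.
\end{corollary}
\begin{proof}
Let $F\to\bC\to E$ be as in Example \ref{ex:Zp}, and let $\Theta$ be the
fibre of $\bC\to\bC[1/p]$. For a surjection $\chi\colon G\to\bZ_p$, put
$F_\chi=\chi^*F\otimes\Theta$. The map $F_\chi\to\bC$ becomes invertible
after tensoring with $F_\chi$, so its cone $D_\chi$ is an idempotent
algebra. Its unit is a non-equivariant equivalence, and it becomes an
equivariant one after inverting $p$. So any $s\in S_{D_\chi}$ is a unit
in $R(G)[1/p]$ and has dimension $\pm1$. The only maximal ideal of
$R(G)$ containing $p$ is $(p,I(G))$, and therefore $s$ is a unit.

The object $F_\chi$ restricts to zero on $\ker\chi$. Let $\chi'$ have a
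different kernel $H$. We claim that $F_\chi$ does not restrict to zero
on $H$. Otherwise $\Theta\cong\chi^*E\otimes\Theta$ in $KK^H$. Then
$(1-t)^3$ annihilates $K_1^H(\Theta)=R(H)\otimes\bZ/p^\infty$, for every
character $t$ that factors through $\chi$. Since $R(H)$ is free abelian
and reduced, this forces every such $t$ to be trivial on $H$, which is
false.

So $F_\chi\otimes D_{\chi'}\ne0$, as one sees by restricting to $H$,
whereas $F_\chi\otimes D_\chi=0$. Thus $D_\chi\not\cong D_{\chi'}$. There
are continuum many possible kernels.
\end{proof}

An action on a unital algebra $B$ has \emph{Rokhlin dimension with
commuting towers} at most $r$ if there are equivariant completely
positive contractive order zero maps
$\varphi_0,\dots,\varphi_r\colon C(G)\to B_\infty\cap B'$ with commuting
ranges and $\sum_j\varphi_j(1)=1$; see \cite{Ga}.

\begin{theorem}
\label{thm:Rokhlin}
If $\cd G=d<\infty$, then $G$ has a strongly self-absorbing action on
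$\cO_\infty$ whose Rokhlin dimension with commuting towers is at most
$d+1$. A compact $p$-adic Lie group has an action on $\cO_\infty$ of
finite Rokhlin dimension with commuting towers if and only if it is
torsion-free.
\end{theorem}
\begin{proof}
Let $\eta\colon\bC\to E$ be as in Proposition \ref{prop:resolution}, and
put $n=d+2$. Let $j\colon J\to\bC$ be the fibre of $\bC\to C(G)$. Then
$j$ is non-equivariantly zero, so its tensor product with any free
object is zero. Hence $j^{\otimes n}\otimes\id_E=0$, and in particular
$\eta\circ j^{\otimes n}=0$.

Now $J$ is the algebra of functions vanishing at infinity on the open
cone over $G$. A product of open cones is the open cone over the join.
So $j^{\otimes n}$ is the fibre of $\bC\to C(X)$, where $X$ is the
$n$-fold join of $G$, and $\eta$ factors through $C(X)$. By Proposition
\ref{prop:realize}, there is a unital equivariant map from $C(X)$ to
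the realization $B\cong\cO_\infty$ of $E$.

Choose equivariant isomorphisms $\theta_k\colon B\to B\otimes B$
converging pointwise to $\id\otimes1$. The maps
$b\mapsto\theta_k^{-1}(1\otimes b)$ define a unital equivariant
homomorphism $B\to B_\infty\cap B'$. The required towers are the images
of the maps $\varphi_j\colon C(G)\to C(X)$ given by
$\varphi_j(f)(\sum_it_ig_i)=t_jf(g_j)$.

A torsion-free compact $p$-adic Lie group has finite cohomological
dimension, by theorems of Lazard \cite{La} and Serre \cite{Ser65}.
Conversely, suppose that $G$ has a nontrivial finite subgroup $H$. The
action of $H$ on $G$ has a clopen fundamental domain, so there is a
unital $H$-equivariant map $C(H)\to C(G)$. Towers for $G$ would thus
give towers for $H$, and these do not exist on $\cO_\infty$ by
\cite{HP}.
\end{proof}

\section{The main theorem and its proof}
\label{sec:main}
We can now say for which groups in several natural classes the
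conjecture is true.

\begin{theorem}
\label{thm:main}
Let $G$ be a second countable profinite group.
\begin{enumerate}
\item Conjecture \ref{conj:IO} holds for every closed subgroup of $G$ if
  and only if $G$ has no closed subgroup isomorphic to $\bZ_p$, for any
  prime $p$.
\item If $G$ is nilpotent, the conjecture holds for $G$ if and only if
  $G$ has no quotient isomorphic to $\bZ_p$, for any prime $p$.
\item If $G$ is a compact $p$-adic Lie group, the conjecture holds for
  $G$ if and only if $G$ is finite.
\item The conjecture holds if $G$ is a countable product of finite
  groups.
\end{enumerate}
\end{theorem}

The group $\prod_n\bZ/p^n$ satisfies the conjecture by (4), although it
contains $\bZ_p$. So the difference between (1) and (2) is real.

The negative statements come from Section \ref{sec:counter}. For the
positive ones we reduce, at each prime of $R(G)$, to the product of a
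procyclic group and a pro-$p$ group $P$. We then climb through $P$ from
the trivial subgroup. The following condition makes the climb possible.
Call a pro-$p$ group $P$ \emph{finitely exhausted} if it has a
well-ordered chain of closed subgroups
\[
1=P_0\subseteq P_1\subseteq\cdots\subseteq P_\lambda=P
\]
in which each $P_\alpha$ is open in $P_{\alpha+1}$, and $P_\alpha$ is the
closure of $\bigcup_{\beta<\alpha}P_\beta$ whenever $\alpha$ is a limit
ordinal.

\begin{lemma}
\label{lem:exhausted}
A pro-$p$ group $P$ is finitely exhausted if it has a dense locally
finite subgroup, or if it is nilpotent and has no quotient $\bZ_p$.
\end{lemma}
\begin{proof}
In the first case, second countability gives an increasing sequence of
finite subgroups with dense union.

Suppose next that $P$ is abelian with no quotient $\bZ_p$. As long as
$P/P_\alpha$ has a nontrivial finite subgroup, let $P_{\alpha+1}$ be its
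preimage. The process stops with $P/P_\lambda$ torsion-free. The dual of
this group is then a divisible $p$-group with no subgroup
$\bZ/p^\infty$. So it is zero, and $P_\lambda=P$.

Now let $P$ be nilpotent with no quotient $\bZ_p$. A continuous
homomorphism from a lower central factor to $\bZ_p$, composed with the
iterated commutator, is a continuous multilinear map from the
abelianization of $P$ to $\bZ_p$. So it vanishes, and each lower central
factor is finitely exhausted. The property passes to extensions, by
concatenating chains.
\end{proof}

Write $Z_G(g)$ for the centralizer of $g$.

\begin{lemma}
\label{lem:Brauer}
Let $\fp=\fp(g,\fP)$, and let $L$ be a closed subgroup containing $g$.
If $\fP$ lies over $p$, assume that $L$ contains a Sylow $p$-subgroup of
$Z_G(g)$. Let $A$ be a $G$-algebra and let $\xi\in K_*^G(A)$. Suppose
that the restriction of $\xi$ to $L$ is annihilated by some
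$s\in R(L)$ with $s(g)\notin\fP$. Then $\xi$ vanishes in $K_*^G(A)_\fp$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:continuity}(1), we may enlarge $L$ so that it is open.
By Frobenius reciprocity, $\Ind_L^G(sy)\cdot\xi=0$ for all $y\in R(L)$.
The formula for an induced character gives
\[
\Ind_L^G(sy)(g)=\sum_{i=1}^kc_i\,s(g_i)\,y(g_i).
\]
Here $g_1=g,g_2,\dots,g_k$ represent the $L$-conjugacy classes of those
$G$-conjugates of $g$ that lie in $L$. The $c_i$ are positive integers,
and $c_1=[Z_G(g):Z_L(g)]$ does not lie in $\fP$.

The ring homomorphisms $R(L)\to\overline\bZ/\fP$ given by evaluation at
the $g_i$ are distinct. So they are linearly independent, by Dedekind's
lemma. Since $c_1s(g_1)\notin\fP$, there is a $y$ with
$\Ind_L^G(sy)\notin\fp$.
\end{proof}

The next proposition is the local form of the conjecture. We write
$k(\fp)$ for the residue field at $\fp$.

\begin{proposition}
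\label{prop:local}
Let $D$ be an idempotent algebra with fibre $F$, and let
$\fp=\fp(g,\fP)$ satisfy $R_D\otimes_{R(G)}k(\fp)\ne0$. If $\fP$ lies
over $p$, assume that a Sylow $p$-subgroup $P$ of $Z_G(g)$ is finitely
exhausted. Then $F_\fp=0$.
\end{proposition}
\begin{proof}
Put $\Lambda=\bC/p$ if $\fP$ lies over $p$. If $\fP=0$, put
$\Lambda=\bC$ and $P=1$. In either case the hypothesis on $R_D$ gives
$(D\otimes\Lambda)_\fp\ne0$.

Let $\Gamma$ be the closed subgroup generated by $g$, so that $\Gamma P$
is the direct product $\Gamma\times P$. Put
\[
T=\{x\in R(\Gamma):x(g)\notin\fP\},\qquad O=T^{-1}R(\Gamma).
\]
If $\fP=0$, then $O$ is a field. Otherwise $O$ is an increasing union of
local rings of $\bZ[t]/(t^n-1)$ at primes over $p$, with $n$ prime to
$p$. It is then a discrete valuation ring with uniformizer $p$.

For a closed subgroup $P'\subseteq P$, regard $T$ as a subset of
$R(\Gamma\times P')$ by inflation. For $A\in\cB^G$, write $A|P'$ for the
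restriction of $A$ to $\Gamma\times P'$, with $T$ inverted. Lemma
\ref{lem:Brauer}, applied to the objects $A\otimes C(G/H)$, gives
\begin{equation}
\label{eq:up}
A|P=0\quad\Longrightarrow\quad A_\fp=0.
\end{equation}
An open subgroup $P'$ of a pro-$p$ group $P''$ is joined to it by a
chain of normal inclusions of index $p$, and $p$ acts nilpotently on
$A/p$. So Lemma \ref{lem:Izumi} gives
\begin{equation}
\label{eq:step}
(A/p)|P'=0\quad\Longrightarrow\quad(A/p)|P''=0
\qquad\text{for $P'$ open in $P''\subseteq P$.}
\end{equation}
By \eqref{eq:up}, it is enough to prove that $F|P=0$.

\emph{Step 1: $(D\otimes\Lambda)|1\ne0$.} For $\fP=0$ this follows from
\eqref{eq:up}. Otherwise, suppose that $(D/p)|1=0$. Then the unit class
is divisible by $p$ in $T^{-1}K_0^\Gamma(D)$. By Lemma
\ref{lem:continuity}(1), it is divisible by $p$ in
$T^{-1}K_0^{\Gamma\times P'}(D)$ for some open $P'\subseteq P$. This
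group is the endomorphism ring of the idempotent algebra $D|P'$, so
$(D/p)|P'=0$. Now \eqref{eq:step} and \eqref{eq:up} give $(D/p)_\fp=0$,
a contradiction.

\emph{Step 2: $(F\otimes\Lambda)|1=0$.} Let $\Gamma'$ be a proper open
subgroup of $\Gamma$, and let $t$ be a nontrivial character of
$\Gamma/\Gamma'$. Then $1-t$ lies in $T$ and acts as zero on
$K_*^{\Gamma'}$. So by Lemma \ref{lem:generators}, a morphism between
$T$-local objects of $\cB^\Gamma$ is invertible once it is so on
$K_*^\Gamma$.

Put $\kappa=\Lambda|1$ and $Y=F\otimes\kappa$. The group
$K_*^\Gamma(\kappa)$ is the residue field of $O$, in even degree. By the
UCT, $p$ acts as zero on $\bC/p$. So $K_*^\Gamma(Y)$ is a vector space
over this field, and each of its elements extends to a morphism
$\Sigma^i\kappa\to Y$. Choosing a basis, we find that $Y$ is a direct
sum of suspensions of $\kappa$. But $Y\otimes D=0$, while
$\kappa\otimes D\ne0$ by Step 1. Hence $Y=0$.

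This finishes the proof when $\fP=0$. Assume from now on that $\fP$ lies
over $p$.

\emph{Step 3: $(F/p)|P=0$.} Let $(P_\alpha)$ be an exhausting chain. We
show by transfinite induction that $(F/p)|P_\alpha=0$. Step 2 starts the
induction, and \eqref{eq:step} handles successors.

Let $\alpha$ be a limit ordinal, and put $H_\beta=\Gamma\times P_\beta$.
By Proposition \ref{prop:kernels}(1) for the group $H_\alpha$, we must
prove the following. If $X$ is a finite object of $\cB^{H_\alpha}$ and
$\xi\in T^{-1}K_*^{H_\alpha}(X/p)$ vanishes after tensoring with $D$,
then $\xi=0$.

By the inductive hypothesis, such a $\xi$ restricts to zero on $H_\beta$
for every $\beta<\alpha$. By Lemmas \ref{lem:finite} and
\ref{lem:continuity}(2), both $X$ and $\xi$ are inflated from
$\Gamma\times(P_\alpha/N)$, for some open normal subgroup $N$ of
$P_\alpha$. For large $\beta<\alpha$, the group $H_\beta$ maps onto this
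quotient. The composite
\[
T^{-1}K_*^{\Gamma\times(P_\alpha/N)}(X/p)\to T^{-1}K_*^{H_\alpha}(X/p)
\to T^{-1}K_*^{H_\beta}(X/p)
\]
is then an inflation map, so it is injective by Lemma
\ref{lem:continuity}(2). Thus $\xi=0$.

\emph{Step 4: $F|P=0$.} Let $X$ be a finite object of
$\cB^{\Gamma\times P}$, and put $M=T^{-1}K_*^{\Gamma\times P}(X)$. By
Step 3, $p$ acts invertibly on $F|P$. The group $\cN_D(X[T^{-1}])$ is the
image of $T^{-1}K_*^{\Gamma\times P}(X\otimes F)$, so it is a
$p$-divisible subgroup of $M$.

By Lemma \ref{lem:continuity}(2), $M$ is the union of its direct
summands
\[
M_N=T^{-1}K_*^{\Gamma\times(P/N)}(X),
\]
where $N$ runs over the sufficiently small open normal subgroups of $P$.
Each $M_N$ is finitely generated over $O$. Indeed, $O$ is Noetherian, so
it suffices to check this when $X$ is the function algebra of a finite
orbit. The stabilizer is a product $\Gamma'\times P'$ with $P'$ finite,
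since the two factors have coprime orders. Its representation ring
$R(\Gamma')\otimes R(P')$ is finitely generated over $R(\Gamma)$, as
required.

It follows that $\bigcap_np^nM=0$, and so $\cN_D(X[T^{-1}])=0$.
Proposition \ref{prop:kernels}(1) now gives $F|P=0$.
\end{proof}

It remains to assemble the local results.

\begin{theorem}
\label{thm:positive}
Let $D$ be an idempotent algebra in $\cB^G$. Suppose that for every
prime $p\notin S_D$ and every $p$-regular $g\in G$, the Sylow
$p$-subgroups of $Z_G(g)$ are finitely exhausted. Then the unit of $D$
induces an isomorphism $\bC[S_D^{-1}]\cong D$.
\end{theorem}
\begin{proof}
Let $U$ be the image of $\Spec R_D\to\Spec R(G)$. A prime in $U$ contains
no element of $S_D$, so Proposition \ref{prop:local} applies to it.
Thus $F_\fp=0$ for $\fp\in U$, and in particular
$(R_D)_\fp\cong R(G)_\fp$. So every prime contained in a member of $U$
is again in $U$.

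Let $\fp\notin U$. Then no prime containing $\fp$ lies in $U$, and so
$\fp R_D=R_D$. Hence some finitely generated ideal contained in $\fp$
generates the unit ideal of $R_D$. By Lemma \ref{lem:principal}, this
ideal has the same radical as a principal ideal $(x)$. Then
$x\in\fp\cap S_D$.

Consequently every prime disjoint from $S_D$ lies in $U$. For each open
$H$, the module $S_D^{-1}K_*^H(F)$ therefore vanishes at every prime of
$S_D^{-1}R(G)$. So $F[S_D^{-1}]=0$, and
$\bC[S_D^{-1}]\cong D[S_D^{-1}]\cong D$.
\end{proof}

\begin{remark}
The hypothesis is empty when every prime lies in $S_D$. So for every
profinite group, the conjecture becomes true after tensoring with the
universal UHF algebra.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The conjecture fails for $\bZ_p$, by Example \ref{ex:Zp}. Conversely,
suppose that $G$ contains no $\bZ_p$. Then every closed pro-$p$ subgroup
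of $G$ is a torsion group. By Zelmanov's theorem \cite{Ze}, torsion
profinite groups are locally finite. So all these subgroups are finitely
exhausted, by Lemma \ref{lem:exhausted}, and Theorem \ref{thm:positive}
applies to every closed subgroup of $G$.

(2) If $G$ has a quotient $\bZ_p$, apply Theorem \ref{thm:counter}.
Suppose that it has none. A nilpotent profinite group is the product of
its Sylow subgroups $G_p$, so $G_p$ is the Sylow $p$-subgroup of the
centralizer of every $p$-regular element. It is nilpotent and has no
quotient $\bZ_p$. Now use Lemma \ref{lem:exhausted} and Theorem
\ref{thm:positive}.

(3) Finite groups are covered by (1). An infinite compact $p$-adic Lie
group has a nontrivial open subgroup of finite cohomological dimension
\cite{La}, so Theorem \ref{thm:counter} applies.

(4) In a product of finite groups, the centralizer of an element is again
a product of finite groups. Its Sylow $p$-subgroups are products of
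finite $p$-groups, in which the direct sum is dense and locally finite.
Lemma \ref{lem:exhausted} and Theorem \ref{thm:positive} complete the
proof.
\end{proof}

\end{document}
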